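# Explicit boundedness and compactness criteria for Zhu's integral operators between Fock–Sobolev spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, He, Li and Shen proved that Zhu's operator $S_\varphi$ is bounded on $F^{s,2}(\mathbb C^n)$, $s\ge0$, exactly when $\varphi$ comes from a pointwise multiplier of the Hermite–Sobolev space. They left open the problem of characterizing these multipliers. We solve that problem. More generally, for all real $s,t$ we characterize boundedness and compactness of $S_\varphi:F^{s,2}\to F^{t,2}$ by explicit conditions, with two-sided norm estimates.

## 1. Introduction

Let $d\gamma=\pi^{-n}e^{-|w|^2}dw$ on $\mathbb C^n$, and let $s\in\mathbb R$. The Fock–Sobolev space $F^{s,2}$ consists of the entire functions $\sum c_\alpha z^\alpha/\sqrt{\alpha!}$ with finite norm $\big(\sum(2|\alpha|+n)^s|c_\alpha|^2\big)^{1/2}$. The Hermite–Sobolev space $W^s\subset\mathcal S'(\mathbb R^n)$ has norm $\|L^{s/2}f\|_2$, where $L=-\Delta+|x|^2$. Zhu [Z] asked when
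$$
S_\varphi F(z)=\int_{\mathbb C^n}F(w)\,e^{z\cdot\bar w}\varphi(z-\bar w)\,d\gamma(w)\tag{1}
$$
is bounded on $F^{0,2}$. For $m\in\mathcal S'(\mathbb R^n)$ put
$$
\varphi_m(z)=(2/\pi)^{n/2}\big\langle m,\;e^{-2(x-iz/2)^2}\big\rangle .
$$
All pairings are bilinear, and $z^2=z\cdot z$.

### Previous results

Cao, Li, Shen, Wick and Yan [CLSWY] proved that $S_\varphi$ is bounded on $F^{0,2}$ if and only if $\varphi=\varphi_m$ with $m\in L^\infty$.

Wick and Wu [WW] treated positive integers $s$. Cao, He, Li and Shen [CHLS] proved for all $s\ge0$ that $S_\varphi$ is bounded on $F^{s,2}$ if and only if $\varphi=\varphi_m$ for a pointwise multiplier $m$ of $W^s$. This exchanges one boundedness problem for another. Remark 1 of [CHLS] asks for a necessary and sufficient condition for $m$ to be such a multiplier.

Thangavelu [T] simplified these proofs, noted that no characterization is known, and asked for sharp conditions on $\varphi$. For integer $s$ he reformulated the problem as the $L^2$-boundedness of the operators $(\partial^\alpha m)L^{-|\alpha|/2}$, $|\alpha|\le s$. He also showed that the bounds $|\partial^\alpha m|\le C(1+|x|)^{|\alpha|}$, $|\alpha|\le s$, suffice. Later work includes a reduction to convolution operators for the unweighted $L^p$ Fock spaces [Mc] and algebra properties of $W^s$ [BB]. Neither characterizes the multipliers of $W^s$.

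### New results

Let $J=(1-\Delta)^{1/2}$, let $H^s=J^{-s}L^2$, and let $G_s$ be the convolution kernel of $J^{-s}$. For $s>0$ the Bessel capacity is
$$
\operatorname{cap}_s(E)=\inf\{\|g\|_2^2:\ g\ge0,\ G_s*g\ge1\text{ on }E\}.
$$
Define
$$
[v]_s^2=\sup_{E\text{ compact}}\frac{\int_E|v|^2}{\operatorname{cap}_s(E)},
$$
with $0/0=0$, and with $[v]_s=\infty$ if $v\notin L^2_{\rm loc}$. An equivalent expression involving only cubes is recalled in (P1) below.

For $a\in\mathbb R^n$ set
$$
\lambda_a=2+|a|,\qquad B_a=\{x:|x-a|\le1/\lambda_a\},\qquad m_a(y)=e^{-|y|^2}m(a+y/\lambda_a).
$$
The distribution $m_a$ can be computed directly from $\varphi=\varphi_m$. With $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $b=\lambda_a^2-2$,
$$
\widehat{m_a}(\xi)=\Big(\frac{\lambda_a^2}{2b}\Big)^{n/2}\int_{\mathbb R^n}\varphi(u-2ia)\,e^{-|u|^2/2-|u+\lambda_a\xi/2|^2/b}\,du .\tag{2}
$$

In the theorems, $\approx$ means comparability with constants depending only on $n,s,t$. In particular, one side is finite exactly when the other is.

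**Theorem 1.** Let $s,t\in\mathbb R$ and let $\varphi$ be entire. If $S_\varphi:F^{s,2}\to F^{t,2}$ is bounded, then $\varphi=\varphi_m$ for a unique $m\in\mathcal S'$. For any $\varphi=\varphi_m$, put
$$
\sigma=\max(s,-t),\qquad\tau=\max(t,-s),\qquad v_a=J^\tau m_a .
$$

**(a)** If $t>s$, then $S_\varphi$ is bounded only when $\varphi=0$. If $t=s$, it is compact only when $\varphi=0$.

**(b)** If $t\le s$ and $(s,t)\neq(0,0)$, then
$$
\|S_\varphi\|_{F^{s,2}\to F^{t,2}}\approx
\begin{cases}\sup_a\lambda_a^{t-s}[v_a]_\sigma,&t<s,\\[2pt]
\|m\|_\infty+\sup_a[v_a]_\sigma,&t=s.\end{cases}
$$

**(c)** If $t\le s$ and $\sigma>n/2$, then
$$
\|S_\varphi\|_{F^{s,2}\to F^{t,2}}^2\approx\sup_a\lambda_a^{2(t-s)}\int_{\mathbb R^n}|\widehat{m_a}(\xi)|^2(1+|\xi|^2)^\tau d\xi .
$$

**(d)** If $t<s$, a bounded $S_\varphi$ is compact if and only if
$$
\lim_{|a|\to\infty}\lambda_a^{t-s}[v_a]_\sigma=0
\quad\text{and}\quad
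\lim_{R\to\infty}\big[v_a\mathbf 1_{\{y:\,|y|+|v_a(y)|>R\}}\big]_\sigma=0\ \text{ for every }a.
$$

The one pair omitted from (b) is the case settled in [CLSWY]. For $s=t$ the criterion can be expressed through a single measure. This answers the question in [CHLS].

**Theorem 2.** Let $s>0$ and $m\in\mathcal S'$. The multiplier norms of $m$ on $W^{s}$ and $W^{-s}$, and the norms of $S_{\varphi_m}$ on $F^{s,2}$ and $F^{-s,2}$, are all comparable to $\|m\|_\infty+D_s(m)$, where
$$
D_s(m)^2=\sup_a\ \sup_{E\subset B_a\text{ compact}}\frac{\lambda_a^{n-2s}\int_E|J^sm|^2}{\operatorname{cap}_s(\lambda_aE)}
$$
and $D_s(m)=\infty$ if $J^sm\notin L^2_{\rm loc}$. In particular, $m$ is a multiplier of $W^s$ if and only if $m\in L^\infty$ and:

- for $s<n/2$: $\ \int_E|J^sm|^2\le C\operatorname{cap}_s(E)$ for every compact $E$ contained in some $B_a$;
- for $s=n/2$: $\ \int_E|J^sm|^2\le C\operatorname{cap}_s(\lambda_aE)$ for every $a$ and every compact $E\subset B_a$;
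- for $s>n/2$: $\ \int_{B_a}|J^sm|^2\le C(2+|a|)^{2s-n}$ for every $a$.

The proofs localize to the balls $B_a$ and then use the following Euclidean statement. We write $\|u\|_{X\to Y}$ for the norm, possibly infinite, of the map $f\mapsto uf$ initially defined on $\mathcal S$.

**Theorem 3.** Let $s>0$ and $u\in\mathcal S'$. Then
$$
\|u\|_{H^s\to H^t}\approx[J^tu]_s\quad(-s\le t<s),\qquad
\|u\|_{H^s\to H^s}\approx[J^su]_s+\|u\|_\infty .
$$

Much of Theorem 3 is known in this or a closely related form:

- for $t\ge0$, see Maz'ya–Shaposhnikova [MS];
- for $|t|<s<n/2$ and homogeneous spaces, see Lemarié-Rieusset–Gala [LG];
- for $s>n/2$, see [Str, BS];
- for $t=-s$, see Maz'ya–Verbitsky [MV1, MV2] when $s=1$ or $\frac12$, and [CFO, CO] for orders below $1$.

I have not found the case $t=-s$, $1<s\le n/2$, in the literature. Theorem 1 needs it, and Section 5 proves all cases together. Section 8 shows that the threshold $n/2$ in Theorem 1(c) is sharp, and that testing on reproducing kernels cannot replace the condition in (c).

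## 2. Results used

Besides standard Fourier analysis, interpolation and pseudodifferential calculus, we use the following. In (P1)–(P4), $s>0$.

**(P1)** The trace theorems [AH, Theorem 7.2.1] and [KS, Theorem 2.3]. For $v\in L^2_{\rm loc}$ and $d\mu=|v|^2dx$,
$$
\|v\|^2_{H^s\to L^2}\approx[v]_s^2\approx\sup_{Q\text{ dyadic cube}}\frac1{\mu(Q)}\iint_{Q\times Q}G_{2s}(x-y)\,d\mu(x)\,d\mu(y).
$$

**(P2)** The capacitary strong type inequality [AH, Theorem 7.1.1]. For $g\ge0$,
$$
\int_0^\infty\operatorname{cap}_s(\{G_s*g\ge\rho\})\,\rho\,d\rho\lesssim\|g\|_2^2 .
$$

**(P3)** Smooth truncation [AH, Corollary 3.3.4]. For compact $K$,
$$
\inf\{\|\chi\|_{H^s}^2:\ \chi\in\mathcal S,\ \chi=1\text{ near }K\}\lesssim\operatorname{cap}_s(K).
$$

**(P4)** [St, Chapter V, §3.2]. There are finite measures $\nu_1,\nu_2,\nu_3$ with
$$
|\xi|^s=(1+|\xi|^2)^{s/2}\hat\nu_1,\qquad(1+|\xi|^2)^{s/2}=\hat\nu_2+|\xi|^s\hat\nu_3 .
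$$

**(P5)** For integers $r\ge0$ (see [BT]),
$$
\|f\|_{W^r}^2\approx\sum_{|\alpha|\le r}\int\lambda_x^{2(r-|\alpha|)}|\partial^\alpha f(x)|^2dx .
$$
For all real $r$, $\|F\|^2_{F^{r,2}}\approx\int(1+|z|)^{2r}|F|^2d\gamma$ [CP, Theorem 1.2].

## 3. Reduction to multiplication

Let $K_w(z)=e^{z\cdot\bar w}$. We call $S_\varphi:F^{s,2}\to F^{t,2}$ bounded if there is a bounded operator $S$ between these spaces with
$$
SK_w(z)=e^{z\cdot\bar w}\varphi(z-\bar w)\qquad(z,w\in\mathbb C^n).\tag{3}
$$
This agrees with the usual meaning. By the reproducing formula, (3) is the value of (1) at $F=K_w$ whenever that integral converges absolutely. Conversely, suppose $S$ exists. The functional $F\mapsto SF(z)$ equals $\int F\,\overline{\Psi_z}\,d\gamma$ for some $\Psi_z\in F^{-s,2}$, and the integral converges absolutely by (P5). Taking $F=K_w$ identifies $\overline{\Psi_z(w)}$ with the right side of (3). So $S$ is given by (1) on all of $F^{s,2}$.

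Put
$$
k_z(x)=(2/\pi)^{n/4}e^{-|x|^2+2ix\cdot z+z^2/2},\qquad Uf(z)=\langle f,k_z\rangle .
$$
This is a rotated Bargmann transform. The generating function of the Hermite functions $h_\alpha$ gives
$$
k_z(x)=\sum_\alpha i^{|\alpha|}2^{n/4}h_\alpha(\sqrt2x)\frac{z^\alpha}{\sqrt{\alpha!}}.
$$
A fixed dilation is an isomorphism of each $W^r$, by (P5), duality and interpolation. Hence $U:W^r\to F^{r,2}$ is an isomorphism for every real $r$, and $U\overline{k_w}=K_w$. Multiplying the two Gaussians gives
$$
U(m\overline{k_w})(z)=\langle m,k_z\overline{k_w}\rangle=e^{z\cdot\bar w}\varphi_m(z-\bar w).\tag{4}
$$
In particular $\varphi_m=U(mk_0)$, so $\varphi_m$ determines $m$.

The next lemma extends the reduction of [CLSWY, CHLS] to all pairs $(s,t)$.

**Lemma 4.** The operator $S_\varphi:F^{s,2}\to F^{t,2}$ is bounded if and only if $\varphi=\varphi_m$ with $m\in\mathcal S'$ and $\|m\|_{W^s\to W^t}<\infty$. In that case $U^{-1}S_\varphi U$ is multiplication by $m$.

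*Proof.* Sufficiency follows from (4).

Conversely, let $\mathcal K\in\mathcal S'(\mathbb R^{2n})$ be the Schwartz kernel of $T=U^{-1}S_\varphi U$. For real $z,w$, (3) reads
$$
(2/\pi)^{n/2}\big\langle e^{-|x|^2-|y|^2}\mathcal K,\;e^{2i(x\cdot z-y\cdot w)}\big\rangle=e^{-|z-w|^2/2}\varphi(z-w).
$$
The right side is annihilated by $\partial_{z_j}+\partial_{w_j}$. Hence $(x_j-y_j)\mathcal K=0$ for all $j$. By Taylor's formula, $\mathcal K$ annihilates every $C_c^\infty$ function that vanishes on the diagonal.

Fix $\chi\in C_c^\infty$ with $\chi(0)=1$, and define $m\in\mathcal S'$ by $\langle m,\theta\rangle=\langle\mathcal K,\theta(x)\chi(x-y)\rangle$. Then $\langle Tf,h\rangle=\langle m,fh\rangle$ for $f,h\in C_c^\infty$, and by continuity for $f,h\in\mathcal S$. Finally, $\varphi=S_\varphi K_0=U(mk_0)=\varphi_m$. ∎

To verify (2), note that for real $u$,
$$
e^{-|u|^2/2}\varphi_m(u-2ia)=(2/\pi)^{n/2}\langle m(a+x),e^{-2|x|^2+2iu\cdot x}\rangle ,
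$$
while $\widehat{m_a}(\xi)=\lambda_a^n\langle m(a+x),e^{-\lambda_a^2|x|^2-i\lambda_a\xi\cdot x}\rangle$. Now insert
$$
e^{-b|x|^2-i\lambda_a\xi\cdot x}=(\pi b)^{-n/2}\int e^{-|u+\lambda_a\xi/2|^2/b}e^{2iu\cdot x}du .
$$

## 4. Localization

Let $H^r_a$ be $H^r$ with the norm
$$
\|f\|_{H^r_a}=\|(\lambda_a^2-\Delta)^{r/2}f\|_2=\lambda_a^{r-n/2}\|f(a+\cdot/\lambda_a)\|_{H^r}.
$$
Then
$$
\|u\|_{H^s_a\to H^t_a}=\lambda_a^{t-s}\|u(a+\cdot/\lambda_a)\|_{H^s\to H^t}.\tag{5}
$$
Let $g_a(x)=e^{-\lambda_a^2|x-a|^2}$. Call a family $\chi_i\in C_c^\infty(B(a_i,C))$ *admissible* if the supports have bounded overlap and $|\partial^\alpha\chi_i|\le C_\alpha\lambda_{a_i}^{|\alpha|}$ for all $\alpha$. A family may consist of one function.

**Lemma 5.** Let $r\in\mathbb R$.

1. For fixed $c>0$, multiplication by $g_a^c$ is bounded $W^r\to H^r_a$ and $H^r_a\to W^r$, uniformly in $a$.
2. For an admissible family, $f\mapsto(\chi_if)_i$ is bounded from $W^r$ to the Hilbert sum $\bigoplus_iH^r_{a_i}$, and $(f_i)\mapsto\sum\chi_if_i$ is bounded in the opposite direction. The bounds depend only on $n$, $r$ and the admissibility constants.

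*Proof.* For integers $r\ge0$, the $H^r_a$ norm is uniformly equivalent to the expression in (P5) with $\lambda_x$ replaced by $\lambda_a$. Also
$$
(\lambda_x/\lambda_a)^{\pm1}\le1+|x-a|,\qquad|\partial^\alpha g_a^c(x)|\le C_{\alpha,N,c}\,\lambda_a^{|\alpha|}(1+|x-a|)^{-N}.
$$
All four bounds now follow from Leibniz's rule, using bounded overlap in part 2.

In each part the two maps are transposes of each other, so duality gives the negative integers. Complex interpolation gives all real $r$. It introduces no dependence on $a$ or $(a_i)$, because each scale is defined by the powers of one positive self-adjoint operator. ∎

Choose a maximal family $(a_i)$ for which the balls $\frac18B_{a_i}$ are disjoint. Since $(\lambda_x/\lambda_a)^{\pm1}\le1+|x-a|$, the balls $\frac12B_{a_i}$ cover $\mathbb R^n$. Comparing volumes shows that the balls $B_{a_i}$ have bounded overlap and that $|a_i|\to\infty$. Normalizing rescaled bump functions gives an admissible family $(\eta_i)$ of real functions with
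$$
\operatorname{supp}\eta_i\subset B_{a_i},\qquad\sum_i\eta_i^2=1 .
$$

**Proposition 6.** For all $s,t\in\mathbb R$ and $m\in\mathcal S'$,
$$
\|m\|_{W^s\to W^t}\approx\sup_a\lambda_a^{t-s}\|m_a\|_{H^s\to H^t}.\tag{6}
$$
A bounded multiplier $m:W^s\to W^t$ is compact if and only if every $m_a:H^s\to H^t$ is compact and $\lambda_a^{t-s}\|m_a\|_{H^s\to H^t}\to0$ as $|a|\to\infty$.

*Proof.* By (5), the quantity under the supremum is $\|g_am\|_{H^s_a\to H^t_a}$. We have the factorizations
$$
g_amf=g_a^{1/2}\cdot m\cdot(g_a^{1/2}f),\qquad
mf=\sum_i\frac{\eta_i}{g_{a_i}}\cdot(g_{a_i}m)\cdot(\eta_if).\tag{7}
$$
The family $(\eta_i/g_{a_i})$ is admissible. So Lemma 5 gives both inequalities in (6).

If the stated compactness conditions hold, the diagonal operator with entries $g_{a_i}m$ is compact. By the second factorization, so is $m$.

Conversely, suppose $m$ is compact. Each $g_am$ is compact by the first factorization. Let $\|f_a\|_{H^s_a}\le1$. Then $g_a^{1/2}f_a$ is bounded in $W^s$, and for $\theta\in C_c^\infty$,
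$$
|\langle g_a^{1/2}f_a,\theta\rangle|\le\|g_a^{1/2}\theta\|_{H_a^{-s}}\to0\qquad(|a|\to\infty).
$$
Thus $g_a^{1/2}f_a\to0$ weakly in $W^s$. By compactness,
$$
\|g_amf_a\|_{H^t_a}\lesssim\|mg_a^{1/2}f_a\|_{W^t}\to0 .
$$
Since the $f_a$ were arbitrary, $\|g_am\|_{H^s_a\to H^t_a}\to0$. ∎

We record two variants. Fix $\chi\in C_c^\infty$ equal to $1$ on $[-1,1]^n$, and put $\chi_k=\chi(\cdot-k)$. Then
$$
\|m\|_{W^s\to W^t}\approx\sup_{k\in\mathbb Z^n}\|\chi_km\|_{H^s_k\to H^t_k},\tag{8}
$$
$$
\|v\|_{W^s\to L^2}\approx\sup_a\|\mathbf 1_{B_a}v\|_{H^s_a\to L^2}\qquad(v\in L^2_{\rm loc}).\tag{9}
$$
For "$\gtrsim$", multiply the test function by an admissible cutoff equal to $1$ near $\operatorname{supp}\chi_k$, or near $B_a$, and apply Lemma 5. For "$\lesssim$" in (8), apply Lemma 5 to $mf=\sum_k\zeta_k(\chi_km)\zeta_kf$, where $\zeta\in C_c^\infty((-1,1)^n)$ and $\sum_k\zeta_k^2=1$. For "$\lesssim$" in (9), apply it to $\|vf\|_2^2=\sum_i\|\mathbf 1_{B_{a_i}}v\,\eta_if\|_2^2$.

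## 5. Euclidean multipliers

**Lemma 7.** Suppose $\|u\|_{H^s\to H^t}<\infty$. If $t>s$, then $u=0$. If $t=s$, then $\|u\|_\infty\le\|u\|_{H^s\to H^s}$, and $u$ is a compact multiplier only if $u=0$.

*Proof.* Let $\theta\in C_c^\infty$ and $f_R=R^{-s}e^{iRx_1}\theta$. As $R\to\infty$, we have $\|f_R\|_{H^s}\to\|\theta\|_2$ and $f_R\to0$ weakly in $H^s$. Fatou's lemma on the Fourier side gives
$$
\|u\theta\|_2\le\liminf_{R\to\infty}R^{s-t}\|uf_R\|_{H^t}.
$$
All three assertions follow. ∎

### Proof of Theorem 3

Fix $s>0$ and $|t|\le s$. Sufficiency will use Bony's paraproduct decomposition. Necessity will use the capacitary level-set argument of Maz'ya and Stegenga. We apply it to compactly supported local means, so that a cutoff produces no error term, even when $t=-s$.

Take an even $\beta\in C_c^\infty(B(0,2))$ with $\beta=1$ for $|\xi|\le1$. Put $P_j=\beta(2^{-j}D)$ for $j\ge0$, $P_j=0$ for $j<0$, and $\Delta_j=P_j-P_{j-1}$. Call a sequence of kernels $(\kappa_j)_{j\ge0}$ *standard* if
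$$
|\kappa_j(y)|\lesssim2^{jn}(1+2^j|y|)^{-3n-1}.
$$
This holds whenever the functions $\hat\kappa_j(2^j\cdot)$ form a bounded subset of $\mathcal S$.

Let $M$ be the centered Hardy–Littlewood maximal operator, and let $M_j$ be the same operator restricted to radii at least $2^{-j}$. For standard kernels,
$$
M_jf(x+y)\le(1+2^j|y|)^nM_jf(x),\qquad|\kappa_j*f|\lesssim M_jf.\tag{10}
$$
Define
$$
\|(w_j)\|_Y^2=\sup_{f\in\mathcal S,\ \|f\|_{H^s}\le1}\ \sum_{j\ge0}\int|w_j|^2(M_jf)^2,\qquad
N_t(u)=\|(2^{jt}\Delta_ju)\|_Y .
$$

**Step 1: lifting.** For standard kernels, $|\kappa_j*w_j|^2\lesssim|\kappa_j|*|w_j|^2$. Fubini's theorem and the first inequality in (10) therefore give
$$
\|(\kappa_j*w_j)\|_Y\lesssim\|(w_j)\|_Y.\tag{11}
$$
We have $(P_{j+1}-P_{j-2})\Delta_j=\Delta_j$, and the operators $(2^{-j}J)^{\pm t}(P_{j+1}-P_{j-2})$ have standard kernels. Hence
$$
N_t(u)\approx N_0(J^tu).\tag{12}
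$$

**Step 2: $N_t(u)\lesssim\|u\|_{H^s\to H^t}$.** Assume $\|u\|_{H^s\to H^t}\le1$. Choose a nonzero even $\omega_0\ge0$ in $C_c^\infty(B(0,\frac12))$. Then $\hat\omega_0>0$ for $|\xi|\le3$. Fix an integer $\ell>s/2$, and put $\omega_j=2^{jn}(\Delta^\ell\omega_0)(2^j\cdot)$ for $j\ge1$.

Dividing the symbol of $\Delta_j$ by $\hat\omega_j$ gives standard kernels $\kappa_j$ with $\Delta_ju=\kappa_j*(\omega_j*u)$. By (11), it suffices to bound $\|(2^{jt}\omega_j*u)\|_Y$.

Since $|t|<2\ell$, we have $\sum_j2^{2jt}|\hat\omega_j(\xi)|^2\lesssim(1+|\xi|^2)^t$. Thus
$$
\sum_j2^{2jt}\|\omega_j*w\|_2^2\lesssim\|w\|_{H^t}^2.\tag{13}
$$
Let $\nu$ be the measure on $\mathbb R^n\times\mathbb N_0$ that equals $2^{2jt}|\omega_j*u(x)|^2dx$ on level $j$. For $\Omega\subset\mathbb R^n$, put
$$
T(\Omega)=\{(x,j):\overline B(x,2^{-j})\subset\Omega\}.
$$
Suppose $K$ is compact and $\chi\in\mathcal S$ equals $1$ near $K$. For $(x,j)\in T(K)$ we have $\omega_j*u(x)=\omega_j*(\chi u)(x)$. By (13),
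$$
\nu(T(K))\lesssim\|\chi u\|_{H^t}^2\le\|\chi\|_{H^s}^2 .
$$
Applying (P3) and exhausting by compact sets gives
$$
\nu(T(\Omega))\lesssim\operatorname{cap}_s(\Omega)\qquad\text{for every open }\Omega.\tag{14}
$$

Let $f\in\mathcal S$. If $M_jf(x)>\rho$, then (10) shows that $(x,j)\in T(\Omega_\rho)$, where $\Omega_\rho$ is the open set $\{Mf>2^{-n}\rho\}$. Since $f=G_s*J^sf$ and $G_s\ge0$, we also have $Mf\le G_s*M(J^sf)$. By (14), (P2) and the maximal theorem,
$$
\int(M_jf(x))^2\,d\nu(x,j)\lesssim\int_0^\infty\operatorname{cap}_s(\Omega_\rho)\,\rho\,d\rho\lesssim\|M(J^sf)\|_2^2\lesssim\|f\|_{H^s}^2 .
$$
This proves Step 2.

**Step 3: the converse.** Assume $N_t(u)\le1$. If $t=s$, assume also $\|u\|_\infty\le1$. We show that $\|u\|_{H^s\to H^t}\lesssim1$.

First test the definition of $N_t$ with $f=\omega_0(2^j(\cdot-x_0))$. Here $\|f\|^2_{H^s}\lesssim2^{j(2s-n)}$, and $M_jf\gtrsim1$ on $B(x_0,2^{-j})$. So the mean of $|\Delta_ju|^2$ over every ball of radius $2^{-j}$ is $\lesssim2^{2j(s-t)}$. Since $\Delta_ju$ is reproduced by convolution with standard kernels, $\|\Delta_ju\|_\infty\lesssim2^{j(s-t)}$. Summing when $t<s$, and using $\|u\|_\infty\le1$ when $t=s$, we obtain
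$$
\|P_ju\|_\infty\lesssim2^{j(s-t)}.\tag{15}
$$

Let $f,h\in\mathcal S$ have compactly supported Fourier transforms. Such functions are dense in $\mathcal S$. With $f_j=\sum_{|k-j|\le2}\Delta_kf$,
$$
\langle u,fh\rangle=\sum_j\int(\Delta_ju)(P_{j-3}f)h+\sum_j\int(P_{j-3}u)(\Delta_jf)h+\sum_j\int(\Delta_ju)f_jh .
$$
Only finitely many terms are nonzero. Call the three sums I, II and III.

The products $(\Delta_ju)(P_{j-3}f)$ and $(P_{j-3}u)(\Delta_jf)$ have spectrum in $2^{j-2}\le|\xi|\le2^{j+2}$. By (10) and (15), respectively,
$$
\sum_j2^{2jt}\|(\Delta_ju)(P_{j-3}f)\|_2^2\lesssim\|f\|_{H^s}^2,\qquad
\sum_j2^{2jt}\|(P_{j-3}u)(\Delta_jf)\|_2^2\lesssim\|f\|_{H^s}^2 .
$$
Hence $|\mathrm I|+|\mathrm{II}|\lesssim\|f\|_{H^s}\|h\|_{H^{-t}}$.

The product $(\Delta_ju)f_j$ has spectrum in $|\xi|\le10\cdot2^j$. So in III we may replace $h$ by $h_j=P_{j+4}h$. By the Cauchy–Schwarz inequality,
$$
|\mathrm{III}|\lesssim\|f\|_{H^s}\,\Sigma^{1/2},\qquad\Sigma=\sum_j2^{-2js}\|(\Delta_ju)h_j\|_2^2 .
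$$
If $t=-s$, then $|h_j|\lesssim M_jh$ and $N_{-s}(u)\le1$ give $\Sigma\lesssim\|h\|^2_{H^s}=\|h\|^2_{H^{-t}}$.

If $t>-s$, use $|h_j|=|P_{j+5}h_j|\lesssim M_jh_j$ instead. This gives $2^{jt}\|(\Delta_ju)h_j\|_2\lesssim\|h_j\|_{H^s}$, and therefore
$$
\Sigma\lesssim\sum_j2^{-2j(s+t)}\|P_{j+4}h\|_{H^s}^2\lesssim\|h\|_{H^{-t}}^2 .
$$
The last step uses Plancherel's theorem and $s+t>0$. In both cases $|\langle u,fh\rangle|\lesssim\|f\|_{H^s}\|h\|_{H^{-t}}$, which proves Step 3.

**Step 4: conclusion.** By Steps 2 and 3 and Lemma 7, $\|u\|_{H^s\to H^t}$ is comparable to $N_t(u)$ when $t<s$, and to $N_s(u)+\|u\|_\infty$ when $t=s$. Using (12), then the case $t=0$, then (P1), we get
$$
N_t(u)\approx N_0(J^tu)\approx\|J^tu\|_{H^s\to L^2}\approx[J^tu]_s .
$$
This proves Theorem 3. ∎

**Corollary 8.** Let $-s\le t<s$, let $\|u\|_{H^s\to H^t}<\infty$, and put $v=J^tu$ and $E_R=\{y:|y|+|v(y)|>R\}$. Then $u:H^s\to H^t$ is compact if and only if $[v\mathbf 1_{E_R}]_s\to0$ as $R\to\infty$.

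*Proof.* We first show that the compact multipliers $H^s\to H^t$ form the closure of $\mathcal S$ in the multiplier norm. Elements of $\mathcal S$ are compact multipliers by Rellich's theorem.

Conversely, let $w$ be a compact multiplier. Multiplication by $\beta(\cdot/R)$ tends strongly to the identity on $H^t$, so $\beta(\cdot/R)w\to w$ in multiplier norm. We may therefore assume that $w$ has compact support. Translations form strongly continuous unitary groups on $H^s$ and $H^t$. By compactness, $y\mapsto w(\cdot-y)$ is continuous in multiplier norm. Hence the mollifications of $w$, which lie in $C_c^\infty$, converge to $w$.

By Theorem 3, $J^t$ is an isomorphism from the multipliers $H^s\to H^t$ onto the multipliers $H^s\to L^2$. It maps $\mathcal S$ onto $\mathcal S$. So $u$ is compact if and only if $v:H^s\to L^2$ is compact.

If $v$ is compact, then $\|v\mathbf 1_{E_R}\|_{H^s\to L^2}\to0$, because multiplication by $\mathbf 1_{E_R}$ tends strongly to $0$ on $L^2$. The converse holds because $v-v\mathbf 1_{E_R}$ is bounded with compact support, and so is a compact multiplier. Now apply (P1). ∎

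## 6. Proof of Theorem 1

By Lemma 4, it suffices to study $m:W^s\to W^t$. Its transpose is $m:W^{-t}\to W^{-s}$. Transposition preserves norms and compactness, and leaves $\sigma$, $\tau$ and $s-t$ unchanged. We may therefore assume $s+t\ge0$, so that $(\sigma,\tau)=(s,t)$.

Part (a) follows from Proposition 6 and Lemma 7.

In the remaining parts, $s>0$ and $|t|\le s$. Part (b) follows from (6), Theorem 3 and $\sup_a\|m_a\|_\infty\approx\|m\|_\infty$. Part (d) follows from Proposition 6, Theorem 3 and Corollary 8.

For (c), let $s>n/2$. The embedding $H^s\subset L^\infty$ and (P1) give $[v_a]_s\lesssim\|v_a\|_2=\|m_a\|_{H^t}$. When $t=s$, the embedding also gives $\|m_a\|_\infty\lesssim\|m_a\|_{H^s}$. With (b), this proves the upper bound for $\|S_\varphi\|$.

For the lower bound, Lemma 5 gives $\|g_a^{1/2}\|_{W^s}\lesssim\|g_a^{1/4}\|_{H^s_a}\approx\lambda_a^{s-n/2}$. Hence
$$
\lambda_a^{t-n/2}\|m_a\|_{H^t}=\|g_am\|_{H^t_a}\lesssim\|mg_a^{1/2}\|_{W^t}\lesssim\lambda_a^{s-n/2}\|m\|_{W^s\to W^t}.\tag{16}
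$$
This completes the proof. ∎

## 7. Proof of Theorem 2

By Lemma 4 and transposition, it suffices to treat $\|m\|_{W^s\to W^s}$. This norm controls $\|m\|_\infty$ by Theorem 1, so we may assume $m\in L^\infty$. We claim that
$$
\|m\|_{W^s\to W^s}\approx\|m\|_\infty+\|J^sm\|_{W^s\to L^2}.\tag{17}
$$

For $k\in\mathbb Z^n$, write $\|v\|_{(k)}=\|v\|_{H^s_k\to L^2}$. This norm is translation invariant, is monotone in $|v|$, and is at most $\lambda_k^{-s}\|v\|_\infty$. In particular, convolution with a finite measure is bounded for this norm, with bound at most its total variation.

Let $u$ be bounded with compact support. Rescaling Theorem 3 by (5) gives
$$
\|u\|_{H^s_k\to H^s_k}\approx\|u\|_\infty+\|(\lambda_k^2-\Delta)^{s/2}u\|_{(k)} .
$$
Dilating the identities (P4) does not change the total variation of the measures. For $1\le\lambda\le\lambda_k$ we have $\lambda^s\|u\|_{(k)}\le\|u\|_\infty$. Therefore, uniformly in such $\lambda$ and in $k$,
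$$
\|u\|_\infty+\|(\lambda^2-\Delta)^{s/2}u\|_{(k)}\approx\|u\|_\infty+\|(-\Delta)^{s/2}u\|_{(k)} .
$$
Use this with $\lambda=1$ and $\lambda=\lambda_k$. Together with (8), it shows that for every fixed $\chi$ as in (8),
$$
\begin{aligned}
\|m\|_{W^s\to W^s}&\approx\|m\|_\infty+\sup_k\|J^s(\chi_km)\|_{(k)},\\
\|J^sm\|_{W^s\to L^2}&\approx\sup_k\|\chi_kJ^sm\|_{(k)}.
\end{aligned}\tag{18}
$$

Choose $\tilde\chi\in C_c^\infty$ equal to $1$ near $\operatorname{supp}\chi$, and put $A=J^s\chi J^{-s}$. Then
$$
\chi J^sm=\chi J^s(\tilde\chi m)+R_1m,\qquad J^s(\chi m)=A(\tilde\chi J^sm)+R_2m,
$$
where $R_1=\chi J^s(1-\tilde\chi)$ and $R_2=J^s\chi J^{-s}(1-\tilde\chi)J^s$.

The supports of $\chi$ and $1-\tilde\chi$ are disjoint. So $R_1$ and $R_2$ have symbols in $S^{-\infty}$ and are bounded on $L^\infty$. The operator $A-\chi$ has symbol in $S^{-1}_{1,0}$, so its kernel is dominated by an integrable function of $x-y$. Thus $A$ is bounded for all the norms $\|\cdot\|_{(k)}$, uniformly in $k$. Translating the two identities gives
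$$
\|\chi_kJ^sm\|_{(k)}\lesssim\|J^s(\tilde\chi_km)\|_{(k)}+\|m\|_\infty,\qquad
\|J^s(\chi_km)\|_{(k)}\lesssim\|\tilde\chi_kJ^sm\|_{(k)}+\|m\|_\infty .
$$
Since (18) holds for both $\chi$ and $\tilde\chi$, the claim (17) follows.

By (9), (5) and (P1), $\|J^sm\|_{W^s\to L^2}\approx D_s(m)$. This proves the norm estimate.

Finally, the sets $\lambda_aE$ have diameter at most $2$. For $s>n/2$, every nonempty set of that size has capacity comparable to $1$. For $s<n/2$, Bessel capacity on sets of that size is comparable to Riesz capacity [AH, Proposition 5.1.4], which is homogeneous of degree $n-2s$. Hence $\operatorname{cap}_s(\lambda_aE)\approx\lambda_a^{n-2s}\operatorname{cap}_s(E)$. This gives the three stated forms of the condition. ∎

## 8. Sharpness

**The threshold in Theorem 1(c).** Let $0<s=t\le n/2$, and take an unbounded, compactly supported $m\in H^s$. On $\operatorname{supp}m$, the function $g_a$ and its derivatives decay faster than every power of $\lambda_a$. So $\sup_a\|m_a\|_{H^s}<\infty$. However, $S_{\varphi_m}$ is unbounded on $F^{s,2}$ by Theorem 1(b).

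**Reproducing kernels do not suffice.** For $s=t>n/2$, Theorem 1(c) and (16) show that boundedness can be tested on the single family of Gaussians $g_a^{1/2}$, of width $1/\lambda_a$. Reproducing kernels correspond to Gaussians of width $1$, and they do not detect boundedness.

**Proposition 9.** For every $s>n/2$ there is a $\varphi$ such that $S_\varphi$ is bounded on $F^{0,2}$ and $\|S_\varphi K_w\|_{F^{s,2}}\le C\|K_w\|_{F^{s,2}}$ for all $w$, but $S_\varphi$ is unbounded on $F^{s,2}$.

*Proof.* Take a nonzero $\theta\in C_c^\infty(B(0,1))$. For $j\ge2$ put
$$
p_j=(2^j,0,\dots,0),\qquad\mu_j=j\lambda_{p_j},\qquad\theta_j(x)=\theta(\mu_j(x-p_j)).
$$
Let $m=\sum_j\theta_j$ and $\varphi=\varphi_m$. The supports are disjoint, so $m\in L^\infty$ and $S_\varphi$ is bounded on $F^{0,2}$.

For $|y|<2$ we have $m_{p_j}(y)=e^{-|y|^2}\theta(jy)$. Hence
$$
\|m_{p_j}\|_{H^s}\gtrsim\|\theta(j\,\cdot)\|_{H^s}\gtrsim j^{s-n/2}\to\infty .
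$$
By Theorem 1(c), $S_\varphi$ is unbounded on $F^{s,2}$.

The function $U^{-1}K_w$ is a constant multiple of $\psi(x)=e^{-|x-q|^2+i\xi\cdot x}$, with $|q|+|\xi|\approx|w|$. By (P5), $\|\psi\|_{W^s}\approx\Lambda^s$, where $\Lambda=1+|q|+|\xi|$. Leibniz's rule gives
$$
\|\theta_j\psi\|_{W^r}\lesssim\mu_j^{-n/2}(\mu_j+|\xi|)^re^{-|p_j-q|^2/2}
$$
for integers $r\ge0$. By Hölder's inequality for the Hermite coefficients, the same bound holds for $r=s$. Since $\mu_j+|\xi|\lesssim j\Lambda(1+|p_j-q|)$,
$$
\|m\psi\|_{W^s}\lesssim\Lambda^s\sum_jj^s\mu_j^{-n/2}\lesssim\|\psi\|_{W^s}.
$$
By (4), this is the required bound on $S_\varphi K_w$. ∎
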